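\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,enumitem}
\usepackage[margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{hypoth}{Hypothesis}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\ml}{\mathcal}
\newcommand{\mb}{\mathbb}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\Op}{Op}

\title[The half-derivative threshold for hyperbolic operators]
{The half-derivative threshold for hyperbolic operators with coefficients rough in time}
\author{Claude}
\date{Autonomous unpublished manuscript}

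\begin{document}

\begin{abstract}
We study second-order strictly hyperbolic operators whose coefficients are smooth in space and bounded measurable in time.
We prove that well-posedness in $\ml{C}^\infty$ forces the coefficients to have half a time derivative in $L^2$, up to an optimal logarithmic factor.
In the other direction, if the coefficients are H\"older continuous in time of order $\alpha>\frac12$, then an arbitrarily small random $\ml{C}^1$ perturbation depending only on time almost surely gives well-posedness without loss of derivatives.
Thus, in the sense of prevalence, almost every coefficient of order $\alpha$ gives a well-posed problem when $\alpha>\frac12$ and an ill-posed one when $\alpha<\frac12$.
For speeds depending only on time and $\alpha<\frac12$, the critical Gevrey index of almost every coefficient is $\frac{1}{1-2\alpha}$, in place of the worst-case index $\frac{1}{1-\alpha}$ of Colombini, De Giorgi and Spagnolo.
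\end{abstract}
\maketitle

\section{Introduction}\label{S-Intro}
This paper concerns the strictly hyperbolic equation
\begin{align}\label{Eq-main}
\ml{L}u:=\partial_t^2u-\divv\bigl(A(t,x)\nabla u\bigr)=f\ \ \text{for}\ \ (t,x)\in[0,1]\times\mb{R}^n,
\end{align}
where $n\geqslant1$ and $A$ is a real symmetric matrix with
\begin{align}\label{Eq-ell}
\nu_0\mathrm{I}_n\leqslant A(t,x)\leqslant\nu_1\mathrm{I}_n
\end{align}
for some $\nu_0,\nu_1>0$. Our goal is to determine how much time regularity of $A$ is needed for an energy estimate with at most a finite loss of derivatives.

The question goes back to \cite{CDGS}, which treats coefficients depending only on $t$. There, log-Lipschitz coefficients give a finite loss, and H\"older coefficients of order $\alpha$ give well-posedness in the Gevrey classes of index $s<\frac1{1-\alpha}$. These results were extended to coefficients depending on $x$ in \cite{CL} and \cite{Ni}, respectively. Conditions on second differences were introduced in \cite{Ta} and developed in \cite{CDFM}.

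A second line of work allows oscillations near one time, subject to bounds such as
\begin{align}\label{Eq-osc}
|\partial_t^pA(t,x)|\lesssim\Big(\frac1t\Big(\log\frac et\Big)^\kappa\Big)^p\ \ \text{for}\ \ p\in\{1,2\}.
\end{align}
There is no loss for $\kappa=0$ by \cite{Ya,CDF}. For coefficients depending only on $t$, the loss is finite for $\kappa=1$ by \cite{CDR}; see also \cite{CDK}. Recently, Chen and Reissig \cite{CR} bounded the loss by $\exp(C(\log\langle D_x\rangle)^\kappa)$ for $0<\kappa<1$ under spatial Lipschitz assumptions.

All these conditions are sufficient, and each implies that $A$ belongs to $W^{s,1}$ in time for every $s<1$. They are optimal in the sense that larger classes contain counterexamples, which may even form residual sets \cite{GG1}. Such counterexamples do not tell us what a given well-posed operator must satisfy. Indeed, Ghisi and Gobbino \cite{GG2} have constructed speeds depending only on $t$ which produce no loss and belong to no space $W^{s,1}$ with $s>\frac12$, and they ask which regularity thresholds separate good speeds from bad ones. We are not aware of any earlier necessary condition on the time regularity of $A(t,x)$, nor of any well-posedness result in $\ml{C}^\infty$ for almost every H\"older coefficient. We prove results of both kinds, and they meet at the exponent $\frac12$.

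\begin{hypoth}\label{Hyp}
The real symmetric matrix $A$ has the following properties:
\begin{description}
\item[(H1)] The bounds \eqref{Eq-ell} hold on $[0,1]\times\mb{R}^n$.
\item[(H2)] It is measurable in $t$ and smooth in $x$, and $\partial_x^\gamma A$ is bounded for every $\gamma\in\mb{N}_0^n$.
\end{description}
\end{hypoth}

\begin{defn}[Loss of derivatives]\label{Def-loss}
Let $\ml{U}_R$ be the space of all $u\in W^{2,1}((0,1),H^\infty)$ which vanish for $|x|\geqslant R$. We say that $\ml{L}$ has \emph{finite loss} if for every $R$ there exist $d\in\mb{N}$ and $C>0$ such that
\begin{align}\label{Eq-finite}
\|u(t)\|_{H^{-d}}\leqslant C\int_0^t\|\ml{L}u(t')\|_{H^d}\dd t'
\end{align}
for all $t\in[0,1]$ and all $u\in\ml{U}_R$ with $u(0)=\partial_tu(0)=0$. We say that $\ml{L}$ has \emph{no loss} if for every $R$ and $s\in\mb{Z}$ there exists $C>0$ such that
\begin{align}\label{Eq-noloss}
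\|u(t)\|_{H^{s+1}}+\|\partial_tu(t)\|_{H^s}\leqslant C\Big(\|u(t_0)\|_{H^{s+1}}+\|\partial_tu(t_0)\|_{H^s}+\int_{t_0}^t\|\ml{L}u(t')\|_{H^s}\dd t'\Big)
\end{align}
for all $0\leqslant t_0\leqslant t\leqslant1$ and $u\in\ml{U}_R$.
\end{defn}

The Cauchy problem is \emph{well-posed in $\ml{C}^\infty$} if, for all smooth data and all $f\in L^1((0,1),\ml{C}^\infty)$, it has a solution in $\ml{C}^1([0,1],\ml{C}^\infty)$ which is unique on each strip $[0,t]\times\mb{R}^n$. This implies finite loss. To see it, apply the closed graph theorem to the solution map and take $f=\mathbf{1}_{[0,t]}\ml{L}u$.

\begin{theorem}[Necessary condition]\label{Thm-A}
Assume Hypothesis \ref{Hyp}. If $\ml{L}$ has finite loss, in particular if the Cauchy problem is well-posed in $\ml{C}^\infty$, then for every $R>0$ there exists $C>0$ such that
\begin{align}\label{Eq-nec}
\int_0^{1-h}\int_{|x|<R}|A(t+h,x)-A(t,x)|^2\dd x\dd t\leqslant Ch\log\frac1h\ \ \text{for}\ \ 0<h\leqslant\frac12.
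\end{align}
Consequently, $A\in H^s((0,1),L^2_{\mathrm{loc}})$ for every $s<\frac12$.
\end{theorem}

For $0<\alpha<1$, let $\ml{X}^\alpha$ be the Fr\'echet space of real symmetric matrices $A$ such that every $\partial_x^\gamma A$ is bounded and $\alpha$-H\"older continuous in $t$, uniformly in $x$. Fix $\varphi\in\ml{C}_c^\infty((0,5))$ with $0\leqslant\varphi\leqslant1$ and $\varphi=1$ on $[1,4]$. Let $\theta_{jl}$ be independent random variables with a common density in $\ml{C}_c^\infty((-1,1))$, and put
\begin{align}\label{Eq-noise}
b(t):=\varepsilon\sum_{j=1}^{+\infty}j^{-2}2^{-j}\sum_{l\in\mb{Z}}\theta_{jl}\,\varphi(2^jt-l).
\end{align}
Every realization is of class $\ml{C}^1$, with $|b|\leqslant3\varepsilon$ and $|b'|\leqslant C\varepsilon$.

\begin{theorem}[Energy estimates]\label{Thm-B}
Let $\frac12<\alpha<1$, let $A\in\ml{X}^\alpha$ satisfy \eqref{Eq-ell}, and let $0<\varepsilon\leqslant\frac{\nu_0}{6}$. Then, almost surely, the operator
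\begin{align*}
\ml{L}_b:=\partial_t^2-\divv\bigl((A(t,x)+b(t)\mathrm{I}_n)\nabla\bigr)
\end{align*}
has no loss, and its Cauchy problem is well-posed in $\ml{C}^\infty$ with finite propagation speed.
\end{theorem}

Following \cite{HSY}, a subset of a Fr\'echet space is \emph{shy} if it lies in a Borel set all of whose translates are null for one compactly supported probability measure. Countable unions of shy sets are shy, and in finite dimensions the shy sets are the Lebesgue null sets. A property holds for \emph{almost every} element if it fails only on a shy set.

\begin{coro}[The threshold]\label{Cor}
Consider the uniformly positive matrices $A\in\ml{X}^\alpha$.
\begin{enumerate}[label=(\roman*)]
\item If $\alpha>\frac12$, almost every $A$ gives well-posedness in $\ml{C}^\infty$ with no loss.
\item If $\alpha<\frac12$, almost every $A$ gives neither finite loss nor well-posedness in $\ml{C}^\infty$.
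\end{enumerate}
\end{coro}

For $A=a(t)\mathrm{I}_n$ we can also describe what happens below the threshold. Let $\Phi(t,s;\xi)$ be the propagator of
\begin{align}\label{Eq-ode}
q'=\xi p,\qquad p'=-\xi a(t)q,
\end{align}
which is the Fourier transform of $\ml{L}u=0$ at a frequency of length $\xi$.

\begin{theorem}[Coefficients depending only on time]\label{Thm-C}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item For every measurable $a$ with $\nu_0\leqslant a\leqslant\nu_1$ and every $h\in(0,1)$,
\begin{align}\label{Eq-sum}
\int_0^{1-h}|a(t+h)-a(t)|^2\dd t\leqslant C(\nu_0,\nu_1)\int_0^{+\infty}\frac{\log\|\Phi(1,0;\xi)\|}{\xi^2+h^{-2}}\dd\xi.
\end{align}
\item Let $0<\alpha\leqslant\frac12$. For almost every positive $a\in\ml{C}^\alpha([0,1])$, as $\xi\to+\infty$,
\begin{align*}
\sup_{s\leqslant t}\log\|\Phi(t,s;\xi)\|=O(\xi^\varrho)\ \ \text{for every}\ \ \varrho>1-2\alpha,
\end{align*}
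while $\log\|\Phi(1,0;\xi)\|$ is not $O(\xi^\varrho)$ for any $0\leqslant\varrho<1-2\alpha$.
\end{enumerate}
\end{theorem}

\begin{remark}
By (ii), almost every $a\in\ml{C}^\alpha$ gives well-posedness in the $L^2$-based Gevrey classes of index $s<\frac1{1-2\alpha}$, and ill-posedness for $s>\frac1{1-2\alpha}$. By (i), a bounded propagator forces $a\in B^{1/2}_{2,\infty}$. Hence the order $\frac12$ in the examples of \cite{GG2} cannot be lowered.
\end{remark}

\begin{remark}
The logarithm in \eqref{Eq-nec} is optimal. For $0<\kappa\leqslant1$, the function
\begin{align*}
a(t):=2+\sin\Big(\Big(\log\frac et\Big)^{1+\kappa}\Big)
\end{align*}
satisfies \eqref{Eq-osc}. Put $t_h:=2h(\log\frac1h)^\kappa$ with $h$ small. On $[t_h,2t_h]$ the phase runs through many periods, and a shift by $h$ changes it by an amount between $\frac15$ and $2$. Thus the left-hand side of \eqref{Eq-sum} is at least $ch(\log\frac1h)^\kappa$. For $\kappa=1$ the loss is finite by \cite{CDR}, so the rate in \eqref{Eq-nec} is attained.
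\end{remark}

\begin{remark}
Theorem \ref{Thm-B} applies to every counterexample in $\ml{X}^\alpha$ with $\alpha>\frac12$. Each of them is therefore destroyed by perturbations which are arbitrarily small in $\ml{C}^1$. In contrast, the failure of \eqref{Eq-nec} survives all perturbations in $\ml{X}^{1/2}$.
\end{remark}

\begin{remark}
The mechanism behind Theorem \ref{Thm-A} is Jensen's inequality. Fronts move with the mean of $\sqrt a$, whereas an exponential profile of width $h$ moves with the square root of the mean of $a$ over times of order $h$. The profile therefore overtakes the light cone, by a distance which controls the left-hand side of \eqref{Eq-nec}. Finite loss limits this distance to $Ch\log\frac1h$. Testing an a priori estimate on approximate solutions is the classical strategy of \cite{La,IP}. The identity behind \eqref{Eq-sum} is a trace formula of a known type; compare the Szeg\H{o} theorem for strings in \cite{BD}.

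In Theorem \ref{Thm-B}, the function $b$ detunes the resonance between the two half-waves. For regularization by noise and its formulation through prevalence, see \cite{CG,GaGu}; for the use of John--Nirenberg inequalities in that subject, see \cite{Le}. We need the matrix version from \cite{PX,JM}. Lemma \ref{L-prop} is an operator variant of the dyadic argument of Christ and Kiselev \cite{CK}.
\end{remark}

\medskip\paragraph{Notation.}
The letters $c,C$ stand for positive constants whose values may vary, and $\lesssim$, $\sim$ denote one-sided and two-sided bounds up to such constants. We put $H^\infty:=\bigcap_sH^s$, $B_R:=\{|x|<R\}$ and $\mb{T}^n:=(\mb{R}/2\pi\mb{Z})^n$. Functions supported in $\overline{B_3}$ are also regarded as functions on $\mb{T}^n$, where their Sobolev norms are equivalent to those on $\mb{R}^n$. To \emph{periodize} $A$ means to extend $\chi A+(1-\chi)\nu_0\mathrm{I}_n$ periodically, where $\chi\in\ml{C}_c^\infty(B_\pi)$, $0\leqslant\chi\leqslant1$ and $\chi=1$ on $B_3$. A norm without subscript is the $L^2$ norm or the operator norm.

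\section{Approximation and regularization}\label{S-Approx}
\subsection{Approximation of the propagation speed in time}
Let $I=[t_0,t_1]$ and $0<h,\nu\leqslant1$, and let $g\in L^\infty(I)$ satisfy $\nu^2\leqslant g\leqslant\nu^{-2}$. We approximate $\sqrt g$ by the solution $r=\ml{R}_h[g]$ of
\begin{align}\label{Eq-Ric}
hr'+r^2=g,\qquad r(t_0)=1.
\end{align}
By comparison, $\nu\leqslant r\leqslant\nu^{-1}$.

\begin{lemma}[Riccati approximation]\label{L-Ric}
The following hold with constants independent of $h$.
\begin{enumerate}[label=(\roman*)]
\item The derivatives of $\ml{R}_h$ satisfy
\begin{align*}
\big|D^m\ml{R}_h[g](g_1,\dots,g_m)(t)\big|\leqslant C_m\sup_{s\leqslant t}\big(e^{-\nu(t-s)/h}|g_1(s)|\big)\prod_{i=2}^m\|g_i\|_{L^\infty}.
\end{align*}
\item We have
\begin{gather}
r-\sqrt g=\frac{(r-\sqrt g)^2}{2r}-\frac h2(\log r)',\label{Eq-Jensen}\\
\int_{t_0}^{t_1-h}|g(t+h)-g(t)|^2\dd t\leqslant C\int_I(r-\sqrt g)^2\dd t.\label{Eq-mod}
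\end{gather}
\item As $h\downarrow0$, $\ml{R}_h[g]\to\sqrt g$ in $L^1(I)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The inverse of $h\partial_t+2r$ with zero initial value has a kernel bounded by $h^{-1}e^{-2\nu(t-s)/h}$. It is thus bounded both on $L^\infty$ and for the weighted supremum in the statement. The first derivative of $\ml{R}_h$ is this inverse applied to $g_1$. Each higher derivative is this inverse applied to a sum of products of two lower derivatives, so (i) follows by induction.

(ii) The identity follows from $r^2-g=-hr'$. This equation also gives $h|r'|\lesssim|r-\sqrt g|$. Writing $\sqrt g=r+(\sqrt g-r)$, we obtain \eqref{Eq-mod}.

(iii) Two solutions satisfy $h(r-\tilde r)'+(r+\tilde r)(r-\tilde r)=g-\tilde g$, so $\ml{R}_h$ is Lipschitz in $L^1$, uniformly in $h$. For smooth $g$, the same computation with $\tilde r=\sqrt g$ gives $|r-\sqrt g|\lesssim h+e^{-2\nu(t-t_0)/h}$. We conclude by density.
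\end{proof}

\subsection{Tools from the theory of transfer matrices}
\begin{lemma}[Transfer matrices]\label{L-transfer}
Let $a$ be measurable with $\nu_0\leqslant a\leqslant\nu_1$. Then \eqref{Eq-sum} holds. Moreover, for $s_1\leqslant s_2\leqslant s_3$ and $\lambda,M\geqslant1$, the set of $\xi\in[\lambda,2\lambda]$ with
\begin{align*}
\|\Phi(s_3,s_2;\xi)\|\,\|\Phi(s_2,s_1;\xi)\|>M\|\Phi(s_3,s_1;\xi)\|
\end{align*}
has measure at most $C(\nu_0,\nu_1)\lambda M^{-1/2}$.
\end{lemma}
\begin{proof}
For $s\leqslant t$, let $m_{ij}(t,s;\xi)$ be the entries of $\Phi$ in the coordinates $z_1=\frac12(q+ip)$, $z_2=\frac12(q-ip)$. They are entire in $\xi$. Along solutions,
\begin{align*}
\big(|z_1|^2-|z_2|^2\big)'=\big(\mathrm{Im}(q\bar p)\big)'=(\mathrm{Im}\,\xi)\big(|p|^2+a|q|^2\big).
\end{align*}
Let $\mathrm{Im}\,\xi\geqslant0$. The initial vector $z=(1,0)$ gives $|m_{11}|^2\geqslant1+|m_{21}|^2$. The image of $(1,z_2)$ has a nonzero first component whenever $|z_2|\leqslant1$, so $|m_{12}|<|m_{11}|$. For real $\xi$ we have $m_{22}=\overline{m_{11}}$ and $m_{12}=\overline{m_{21}}$. Hence $|m_{11}|\leqslant\|\Phi\|\leqslant2|m_{11}|$. Also, $\|\Phi\|$ is even in $\xi$.

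At $\xi=i/h$, the solution starting from $z=(1,0)$ at time $s$ is
\begin{align}\label{Eq-imag}
m_{11}=\frac{1+r}{2}\,q,\qquad m_{21}=\frac{1-r}{2}\,q,\qquad q=\exp\Big(\frac1h\int_s^tr\Big),
\end{align}
where $r=\ml{R}_h[a]$ with initial time $s$. The function $\log|m_{11}(1,0;\cdot)|$ is nonnegative and harmonic in the upper half-plane, and continuous up to the boundary. It equals its Poisson integral plus $\ell\,\mathrm{Im}\,\xi$ for some $\ell\geqslant0$. Letting $h\downarrow0$ in \eqref{Eq-imag} and using Lemma \ref{L-Ric} (iii), we find $\ell=\int_0^1\sqrt a$. Therefore \eqref{Eq-Jensen} gives
\begin{align*}
\frac1\pi\int_{\mb{R}}\frac{\log|m_{11}(1,0;\xi)|}{\xi^2+h^{-2}}\dd\xi=\int_0^1\frac{(r-\sqrt a)^2}{2r}\dd t+h\log\frac{1+r(1)}{2\sqrt{r(1)}}.
\end{align*}
The last term is nonnegative, and \eqref{Eq-sum} follows from \eqref{Eq-mod}.

Next, $m_{11}(s_3,s_1)=m_{11}(s_3,s_2)\,m_{11}(s_2,s_1)\,(1+w)$, where
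\begin{align*}
w:=\frac{m_{12}(s_3,s_2)\,m_{21}(s_2,s_1)}{m_{11}(s_3,s_2)\,m_{11}(s_2,s_1)}.
\end{align*}
We have $|w|<1$ in the closed upper half-plane, and $|w(i\lambda)|\leqslant1-c$ by \eqref{Eq-imag}. The harmonic function $\mathrm{Re}\,(1+w)^{-1/2}$ is at least $(2|1+w|)^{-1/2}$. Evaluating its Poisson integral at $i\lambda$ gives $\int_\lambda^{2\lambda}|1+w|^{-1/2}\dd\xi\leqslant C\lambda$. Chebyshev's inequality finishes the proof.
\end{proof}

This proves Theorem \ref{Thm-C} (i).

\subsection{Regularization of the coefficients}\label{S-reg}
Finite propagation speed is not available a priori for our operators. We shall recover it from smooth approximations. Let $A$ be periodic, satisfy Hypothesis \ref{Hyp}, and suppose that
\begin{align}\label{Eq-delta}
\int_0^{1-h}\|A(t+h)-A(t)\|_{L^\infty}\dd t\leqslant Ch^\delta
\end{align}
for some $\delta\in(0,1)$. We extend $A$ by even reflection across $t=0$ and $t=1$, and put $\sigma:=1-\frac\delta2$. Let $S_\Lambda$ be a smooth Fourier cut-off with symbol $1$ for $|k|\leqslant\frac\Lambda2$ and $0$ for $|k|\geqslant\Lambda$. Let $A_\Lambda$ be the mollification of $S_\Lambda A$ in time at scale $e^{-\Lambda}$, and let $\ml{L}_\Lambda$ be the corresponding operator.

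For large $\Lambda$, the matrices $A_\Lambda$ satisfy Hypothesis \ref{Hyp} and \eqref{Eq-delta} uniformly, and $\ml{L}_\Lambda$ has propagation speed at most $V:=\sqrt{2\nu_1}$. By (H2), \eqref{Eq-delta} and interpolation,
\begin{align}\label{Eq-ALambda}
\int_0^1\|A-A_\Lambda\|_{\ml{C}^m}\dd t=O(\Lambda^{-N})\ \ \text{for all}\ \ m,N\in\mb{N}.
\end{align}

\begin{lemma}[Regularized solutions]\label{L-reg}
There exists $\tau_1>0$ with the following property. Let $I=[t_0,t_1]\subset[0,1]$ have length at most $\tau_1$, and suppose that
\begin{align}\label{Eq-Gevrey}
\int_I\big\|\exp(2|D_x|^\sigma)f_\Lambda\big\|\dd t\leqslant Ce^{C\Lambda}.
\end{align}
Let $u_\Lambda$ solve $\ml{L}_\Lambda u_\Lambda=f_\Lambda$ on $I\times\mb{T}^n$ with zero data at $t_0$. Then, for every $d\in\mb{N}$,
\begin{align*}
\int_I\|\ml{L}u_\Lambda-f_\Lambda\|_{H^d}\dd t\leqslant o(1)\Big(1+\sup_I\|u_\Lambda\|_{H^{-d}}\Big)\ \ \text{as}\ \ \Lambda\to+\infty.
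\end{align*}
\end{lemma}
\begin{proof}
We use the approximate energies of \cite{CDGS} on thin frequency shells. Write $B:=A_\Lambda$, $u:=u_\Lambda$, $R:=\Lambda^{1/(1-\sigma)}$ and $m(k):=(R^2+|k|^2)^{\sigma/2}$. Take $\chi\in\ml{C}_c^\infty((-1,1))$ with $\sum_{j}\chi(\cdot-j)=1$, and put
\begin{align*}
P_j:=\chi(m(D_x)-j),\qquad u_j:=P_ju.
\end{align*}
Only $j>R^\sigma-1$ occur. Let $\mu_j$ be the power of two in $[j^{1/\sigma},2j^{1/\sigma})$.

Since $|\nabla m|\leqslant\Lambda^{-1}$ and $B$ has spectrum in $|k|\leqslant\Lambda$, we have $[P_j,B]P_i=0$ for $|i-j|\geqslant3$. The symbol of $P_j$ has Lipschitz constant $O(j/\mu_j)$, and $\sum_k|k||\widehat B(t,k)|\leqslant C$. Hence $\|[P_j,B]\|\lesssim j/\mu_j$. All frequencies in the range of this commutator are $O(\mu_j)$, so
\begin{align*}
\|\divv([P_j,B]\nabla u)\|\lesssim j\sum_{|i-j|\leqslant2}\|\nabla u_i\|.
\end{align*}

Let $B^\mu$ be the mollification of $B$ in time at scale $\mu^{-1}$, and define
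\begin{align*}
e_j^2&:=\|\partial_tu_j\|^2+(B^{\mu_j}\nabla u_j,\nabla u_j)_{L^2}+\|u_j\|^2,\\
q(t)&:=\sum_\mu\mu^{-\sigma}\big(\|\partial_tB^\mu\|_{L^\infty}+\mu\|B-B^\mu\|_{L^\infty}\big),
\end{align*}
where $\mu\geqslant\frac R2$ runs over powers of two. By \eqref{Eq-delta}, $\int_0^1q\lesssim R^{-\delta/2}$. Differentiation gives
\begin{align*}
e_j'\leqslant Cj(1+q)e_j+Cj\sum_{|i-j|\leqslant2}e_i+\|P_jf_\Lambda\|.
\end{align*}
Put $\rho(t):=1-C_1\int_{t_0}^t(1+q)$. We first take $C_1$ large and then $\tau_1$ small. For large $\Lambda$ we get $\frac12\leqslant\rho\leqslant1$ on $I$ and
\begin{align*}
\frac{\mathrm{d}}{\mathrm{d}t}\sum_je^{\rho j}e_j\leqslant\sum_je^j\|P_jf_\Lambda\|\lesssim e^{2R}\big\|\exp(2|D_x|^\sigma)f_\Lambda\big\|.
\end{align*}
The summation is justified by working first with Fourier--Galerkin approximations, which obey the same inequalities.

It follows that $\|u_j\|\leqslant Ce^{CR-j/2}$. The part of $u$ with frequencies $|k|\geqslant R^{2/\sigma}$ is therefore bounded in every Sobolev space, uniformly in $\Lambda$. Thus
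\begin{align*}
\|u\|_{H^{d+2}}\leqslant C+\Lambda^C\|u\|_{H^{-d}}.
\end{align*}
Since $\ml{L}u-f_\Lambda=\divv((A_\Lambda-A)\nabla u)$, the claim follows from \eqref{Eq-ALambda}.
\end{proof}

By a \emph{Gevrey mollifier} we mean a nonnegative function in $\ml{C}_c^\infty(B_1)$ of integral one whose Fourier transform is $O(\exp(-|\xi|^{\sigma'}))$ for some $\sigma'\in(\sigma,1)$.

\subsection{Symbolic calculus}\label{S-symb}
Let $\Sigma$ be the space of smooth functions on $\mb{T}^n\times\mb{R}^n$ which are constant on $\{|\xi|\geqslant4\}$. For $\lambda\geqslant1$, let $\ml{H}_\lambda\subset L^2(\mb{T}^n)$ be the span of $e^{ik\cdot x}$ with $|k|\leqslant8\lambda$. For $a\in\Sigma$, let $\Op(a)$ be the operator on $\ml{H}_\lambda$ with matrix entries $\widehat a(k-l,\frac{k+l}{2\lambda})$, where the Fourier coefficients are taken in $x$.

This is the compression of the semiclassical Weyl quantization. The entries of the latter which connect $\ml{H}_\lambda$ to its complement vanish unless $|k-l|\geqslant8\lambda$, so they contribute $O(\lambda^{-N})$ for every $N$. The standard calculus \cite[Chapters 4--5]{Zw} thus gives, in operator norm and uniformly on bounded subsets of $\Sigma$,
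\begin{align}\label{Eq-calc}
\begin{gathered}
\Op(a)^*=\Op(\bar a)=O(1),\qquad\Op(a)\Op(a')=\Op(aa')+O(\lambda^{-1}),\\
i\lambda[\Op(p),\Op(a)]=\Op(\mathsf{H}_pa)+O(\lambda^{-1}),
\end{gathered}
\end{align}
where $\mathsf{H}_p:=\nabla_\xi p\cdot\nabla_x-\nabla_xp\cdot\nabla_\xi$.

Let $p(t)$ be real, continuous in $t\in[0,1]$ and bounded in $\Sigma$. Define unitary operators by
\begin{align}\label{Eq-U}
U_\pm'=\pm i\lambda\Op(p(t))U_\pm,\qquad U_\pm(0)=\mathrm{I},
\end{align}
and let $\Psi_t^\pm$ be the flow of $\mp\mathsf{H}_{p(t)}$. Egorov's theorem takes the form
\begin{align}\label{Eq-Egorov}
U_\pm(t)^*\Op(a)U_\pm(t)=\Op(a\circ\Psi_t^\pm)+O(\lambda^{-1}).
\end{align}
Indeed, by \eqref{Eq-calc}, the $s$-derivative of $U_\pm(s)^*\Op(a\circ\Psi_t^\pm\circ(\Psi_s^\pm)^{-1})U_\pm(s)$ is $O(\lambda^{-1})$. No time derivative of $p$ enters the constants.

\section{The necessary condition}\label{S-Nec}
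Throughout this section, $A$ satisfies Hypothesis \ref{Hyp} and $\ml{L}$ has finite loss. We fix a smooth function $\vartheta$ on $\mb{R}$ with $\vartheta=0$ on $(-\infty,0]$ and $\vartheta=1$ on $[1,+\infty)$. The estimate \eqref{Eq-finite} applies to functions on $[t_0,t_1]$ with zero data at $t_0$, since we may extend them by zero to the past and affinely to the future.

\subsection{A first gain of time regularity}
\begin{lemma}[Fractional regularity]\label{L-first}
There exists $\delta\in(0,1)$ such that the periodization of $A$ satisfies \eqref{Eq-delta}.
\end{lemma}
\begin{proof}
Fix $x_0\in B_4$ and a unit vector $\omega$. All constants below are uniform in these choices. Let $\Phi$ be the propagator of \eqref{Eq-ode} for $a(t):=A(t,x_0)\omega\cdot\omega$. Let $\lambda$ be large, put $N:=\lambda^{1/20}$, and let $I=[t_0,t_1]$ have length between $\frac N{2\lambda}$ and $\frac N\lambda$.

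We apply Lemma \ref{L-transfer} with $M=N^8$ to the $O(N^3)$ triples from a grid in $I$ of mesh comparable to $\lambda^{-1}$. Propagators over one mesh and their inverses are bounded. Hence, for $\xi\in[\lambda,2\lambda]$ outside a set of measure $C\lambda/N$,
\begin{align}\label{Eq-mult}
\|\Phi(t,s;\xi)\|\,\|\Phi(s,t_0;\xi)\|\leqslant CN^8\|\Phi(t,t_0;\xi)\|\ \ \text{for}\ \ t_0\leqslant s\leqslant t\leqslant t_1.
\end{align}
We claim that $E:=\max_{t\in I}\|\Phi(t,t_0;\xi)\|\leqslant\lambda^C$ for these $\xi$.

Choose a solution $(q,p)$ of \eqref{Eq-ode} with norm $1$ at $t_0$ whose norm reaches $E$ in $I$. Since $q'=\xi p$, there is $t_*\in I$ with $|q(t_*)|\geqslant cE$. We may assume $t_*\geqslant t_0+\lambda^{-1}$, as otherwise $E\leqslant C$. In the variable $y:=\lambda^{1/2}(x-x_0)$,
\begin{align*}
e^{-i\xi\omega\cdot x}\ml{L}\big(e^{i\xi\omega\cdot x}v(t,y)\big)=\partial_t^2v+\xi^2a(t)v+\lambda^{3/2}\ml{Q}v,
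\end{align*}
where $\ml{Q}$ is a second-order differential operator in $y$. Its coefficients and all their $y$-derivatives are uniformly bounded for $|y|\leqslant1$.

Put $v_0:=\chi(y)q(t)$ with a fixed real nonzero $\chi\in\ml{C}_c^\infty(B_1)$, and solve successively
\begin{align*}
\partial_t^2v_{m+1}+\xi^2av_{m+1}=-\lambda^{3/2}\ml{Q}v_m
\end{align*}
with zero data at $t_0$. By Duhamel's formula and \eqref{Eq-mult}, each step gains the factor $\lambda^{1/2}|I|N^8\leqslant N^{-1}$. Thus
\begin{align*}
|\partial_y^\gamma v_m|+\lambda^{-1}|\partial_t\partial_y^\gamma v_m|\leqslant C_{m,\gamma}N^{-m}\|\Phi(t,t_0;\xi)\|.
\end{align*}
We insert $u:=\vartheta(\lambda(t-t_0))e^{i\xi\omega\cdot x}(v_0+\dots+v_m)$ into \eqref{Eq-finite}, and test $u(t_*)$ against $e^{i\xi\omega\cdot x}\chi(y)$. This gives
\begin{align*}
\lambda^{-d-n}E\leqslant C_m\lambda^{d+2}(1+N^{-m}E).
\end{align*}
Taking $m$ large proves the claim.

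On the exceptional set we use the trivial bound $\log E\leqslant CN$. Hence the integral of $\log\|\Phi(t_1,t_0;\xi)\|$ over $[\lambda,2\lambda]$ is at most $C\lambda\log\lambda$. Summing over a partition of $[0,1]$ into such intervals $I$, we obtain
\begin{align*}
\int_\lambda^{2\lambda}\log\|\Phi(1,0;\xi)\|\dd\xi\leqslant C\lambda^{2-1/20}\log\lambda.
\end{align*}
Now \eqref{Eq-sum} and polarization in $\omega$ give
\begin{align*}
\int_0^{1-h}\|A(t+h)-A(t)\|_{L^2(B_4)}^2\dd t\leqslant Ch^{1/21}.
\end{align*}
Functions $g$ in a bounded subset of $\ml{C}^1(\overline{B_4})$ satisfy $\|g\|_{L^\infty}\lesssim\|g\|_{L^2}^{2/(n+2)}$. By H\"older's inequality, the lemma holds with $\delta=\frac1{21(n+2)}$.
\end{proof}

From now on we replace $A$ by its periodization. The estimate \eqref{Eq-finite} remains valid on $\ml{U}_3$.

\subsection{Construction of real exponential solutions}
Let $I=[t_0,t_1]\subset[0,1]$ have length $\tau\leqslant\tau_1$, where $\tau$ is small but independent of $h$. For $\frac14\leqslant|\eta|\leqslant4$, define
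\begin{align*}
H_0(t,x,\eta):=\big(A(t,x)\eta\cdot\eta\big)^{1/2},\qquad H_h(t,x,\eta):=\ml{R}_h\big[A(\cdot,x)\eta\cdot\eta\big](t).
\end{align*}
By Lemma \ref{L-Ric} (i), all derivatives of $H_h$ in $(x,\eta)$ are bounded uniformly for $h\in[0,1]$. For $|x_0|\leqslant1$ and $\frac12\leqslant|\xi|\leqslant3$, let $\psi_h$ solve
\begin{align}\label{Eq-HJ}
\partial_t\psi_h=H_h(t,x,\nabla\psi_h),\qquad\psi_h(t_0,x)=\xi\cdot(x-x_0).
\end{align}
The method of characteristics needs only measurability in $t$. For small $\tau$, it provides a solution such that $\partial_t\psi_h$ is uniformly bounded with all its derivatives in $(x,\xi)$. In particular, $\nabla\psi_h-\xi=O(\tau)$ in $\ml{C}^1_{x,\xi}$. The level sets of $\psi_0$ are characteristic surfaces of $\ml{L}$.

We write $|\phi|_m:=\|\partial_t\phi\|_{L^\infty(I,\ml{C}^m)}$ and
\begin{align*}
g[\psi]:=A\nabla\psi\cdot\nabla\psi+h\divv(A\nabla\psi),
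\end{align*}
so that
\begin{align}\label{Eq-Lw}
\ml{L}e^{\psi/h}=h^{-2}\big(h\partial_t^2\psi+(\partial_t\psi)^2-g[\psi]\big)e^{\psi/h}.
\end{align}

\begin{lemma}[Approximate phases]\label{L-WKB}
Let $N\in\mb{N}$. For small $h$ there exists a real function $\psi$, with the initial value in \eqref{Eq-HJ}, such that for every $m$,
\begin{align*}
|\psi-\psi_h|_m\leqslant C_mh,\qquad\big\|h\partial_t^2\psi+(\partial_t\psi)^2-g[\psi]\big\|_{L^\infty(I,\ml{C}^m)}\leqslant C_mh^N.
\end{align*}
\end{lemma}
\begin{proof}
Consider phases with this initial value, with $\nabla\psi$ close to $\xi$, and with all seminorms $|\psi|_m$ bounded independently of $h$. For such phases put
\begin{align*}
\ml{E}[\psi]:=\ml{R}_h[g[\psi]]-H_h(t,x,\nabla\psi).
\end{align*}
For fixed $(t,x)$, let $g^t(s):=A(s,x)\nabla\psi(t,x)\cdot\nabla\psi(t,x)$ and $\tilde g(s):=g[\psi](s,x)-g^t(s)$. Then
\begin{align*}
\ml{E}[\psi](t,x)=\int_0^1D\ml{R}_h[g^t+z\tilde g](\tilde g)(t)\dd z.
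\end{align*}
The function $\tilde g(s)$ and all its $x$-derivatives are $O(h+|t-s|)$. Replacing $\psi$ by another such phase $\psi'$ changes $\tilde g(s)$ in $\ml{C}^m$ by $O((h+|t-s|)|\psi-\psi'|_{m+2})$, and changes $g^t(s)$ by $O(|\psi-\psi'|_{m+1})$. Lemma \ref{L-Ric} (i) therefore gives
\begin{align}\label{Eq-E}
\|\ml{E}[\psi]\|_{L^\infty\ml{C}^m}\leqslant C_mh,\qquad\|\ml{E}[\psi]-\ml{E}[\psi']\|_{L^\infty\ml{C}^m}\leqslant C_mh|\psi-\psi'|_{m+2}.
\end{align}

Set $\psi^1:=\psi_h$ and, for $1\leqslant i\leqslant N$, solve
\begin{align*}
\partial_t\psi^{i+1}=H_h(t,x,\nabla\psi^{i+1})+\ml{E}[\psi^i]
\end{align*}
with the same initial value. The source is $O(h)$ in every $L^\infty\ml{C}^m$, so for small $h$ characteristics again give uniformly smooth solutions on $I$. The difference of two consecutive iterates solves a linear transport equation whose coefficients are uniformly smooth in $x$. By \eqref{Eq-E} and induction, $|\psi^{i+1}-\psi^i|_m\leqslant C_{i,m}h^i$ for every $m$. In particular,
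\begin{align*}
\partial_t\psi^{N+1}-\ml{R}_h[g[\psi^{N+1}]]=\ml{E}[\psi^N]-\ml{E}[\psi^{N+1}]=O(h^N)
\end{align*}
in every $L^\infty\ml{C}^m$. Finally, define $\psi$ by $\partial_t\psi:=\ml{R}_h[g[\psi^{N+1}]]$. Then \eqref{Eq-Ric} gives
\begin{align*}
h\partial_t^2\psi+(\partial_t\psi)^2=g[\psi^{N+1}]=g[\psi]+O(h^N)
\end{align*}
in the same spaces.
\end{proof}

\subsection{Comparison with the light cone}
\begin{lemma}[Phase comparison]\label{L-phase}
For small $h$, $|x|\leqslant\frac12$ and $\frac12\leqslant|\xi|\leqslant3$,
\begin{align*}
\psi_h(t_1,x)-\psi_0(t_1,x)\leqslant Ch\log\frac1h.
\end{align*}
\end{lemma}
\begin{proof}
Define
\begin{align*}
\Omega_t:=\big\{x:\ \psi_0(t,x)\leqslant0,\ |x-x_0|\leqslant1-V(t-t_0)\big\},
\end{align*}
and let $\Omega_t^+$ be its closed $2h$-neighborhood. For small $\tau$, the sets $\Omega_t$ are uniformly Lipschitz perturbations of a half-ball. Take $\psi$ from Lemma \ref{L-WKB} with $N:=2d+n+3$, and put
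\begin{align*}
w:=\vartheta\Big(\frac{t-t_0}{h}\Big)\chi_0(x)e^{\psi/h},\qquad M:=\sup_{t\in I}\,\sup_{\Omega_t^+}e^{\psi/h},
\end{align*}
where $\chi_0\in\ml{C}_c^\infty(B_3)$ equals $1$ on $B_{5/2}$. For $t\leqslant t_0+h$, we have $\psi\leqslant Ch$ on $\Omega_t^+$.

Let $\chi(t,\cdot)$ be the indicator of the $h$-neighborhood of $\Omega_t$, convolved with a Gevrey mollifier at scale $h$. It equals $1$ on $\Omega_t$ and is supported in $\Omega_t^+$. By \eqref{Eq-Lw},
\begin{align}\label{Eq-source}
\int_I\|\chi\ml{L}w\|_{H^d}\dd t\leqslant Ch^{-d-2}(1+h^NM).
\end{align}

We now keep $h$ fixed and let $\Lambda\to+\infty$. The functions $f_\Lambda:=\chi\ml{L}_\Lambda S_\Lambda w$ converge to $\chi\ml{L}w$ in $L^1(I,H^d)$. They satisfy \eqref{Eq-Gevrey}, because $\ml{L}_\Lambda S_\Lambda w$ is bounded and has spectrum in $|k|\leqslant2\Lambda$. The solutions $u_\Lambda$ from Lemma \ref{L-reg} are supported in $B_3$, since $\ml{L}_\Lambda$ has speed at most $V$. That lemma, \eqref{Eq-finite} and \eqref{Eq-source} give
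\begin{align}\label{Eq-uLambda}
\limsup_{\Lambda\to+\infty}\,\sup_I\|u_\Lambda\|_{H^{-d}}\leqslant Ch^{-d-2}(1+h^NM).
\end{align}

For a suitable constant $C$, the Lipschitz function
\begin{align*}
\zeta_\Lambda:=\max\Big\{\psi_0+C\int_{t_0}^t\|A-A_\Lambda\|_{L^\infty}\dd t',\ \ |x-x_0|+V(t-t_0)-1\Big\}
\end{align*}
satisfies $\partial_t\zeta_\Lambda\geqslant(A_\Lambda\nabla\zeta_\Lambda\cdot\nabla\zeta_\Lambda)^{1/2}$ almost everywhere. The function $u_\Lambda-S_\Lambda w$ has zero data and is annihilated by $\ml{L}_\Lambda$ on $\{\zeta_\Lambda<0\}$. Since $A_\Lambda$ is smooth, the classical energy inequality with weight $\max\{-\zeta_\Lambda,0\}$ shows that it vanishes there. Consequently, $u_\Lambda(t)\to w(t)$ uniformly on compact subsets of the interior of $\Omega_t$.

Every point of $\Omega_t^+$ lies within distance $Ch$ of a closed ball of radius $h$ in that interior. Over such distances, $e^{\psi/h}$ changes by a bounded factor. For $t\geqslant t_0+h$, we test $u_\Lambda(t)$ against a nonnegative bump of integral one in this ball, with $H^d$ norm at most $Ch^{-d-n}$. From \eqref{Eq-uLambda} we obtain
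\begin{align*}
M\leqslant Ch^{-2d-n-2}(1+h^NM).
\end{align*}
The last term can be absorbed for small $h$. Hence $\psi_h\leqslant Ch\log\frac1h$ on $\Omega_{t_1}$.

Changing $x_0$ adds the same constant to $\psi_h$ and $\psi_0$. Given $|x|\leqslant\frac12$, we choose $x_0$ with $|x-x_0|\leqslant C\tau$ and $\psi_0(t_1,x)=0$. Then $x\in\Omega_{t_1}$, and the lemma follows.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{Thm-A}}
Subtracting the equations \eqref{Eq-HJ} for $\psi_h$ and $\psi_0$, we find
\begin{align*}
(\partial_t-Z\cdot\nabla)(\psi_h-\psi_0)=(H_h-H_0)(t,x,\nabla\psi_0),
\end{align*}
where
\begin{align*}
Z:=\int_0^1\nabla_\eta H_h\big(t,x,(1-z)\nabla\psi_0+z\nabla\psi_h\big)\dd z
\end{align*}
is bounded and Lipschitz in $x$, uniformly in $h$. Put
\begin{align*}
\phi:=\psi_h-\psi_0+\frac h2\log H_h(t,x,\nabla\psi_0).
\end{align*}
Then $\phi(t_0)=0$, and \eqref{Eq-Jensen} gives
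\begin{align*}
(\partial_t-Z\cdot\nabla)\phi=\frac{(H_h-H_0)^2}{2H_h}(t,x,\nabla\psi_0)+O(h).
\end{align*}
We integrate along the trajectories of $-Z$ which end in $B_{1/2}$, apply Lemma \ref{L-phase}, and integrate over the end points. For small $\tau$, these trajectories cover $I\times B_{1/4}$ and the Jacobian of the flow is comparable to $1$. Therefore
\begin{align*}
\int_I\int_{B_{1/4}}(H_h-H_0)^2(t,x,\nabla\psi_0)\dd x\dd t\leqslant Ch\log\frac1h.
\end{align*}

For fixed $(t,x)$, the map $\xi\mapsto\nabla\psi_0$ is $\ml{C}^1$-close to the identity, so the image of $\{\frac12\leqslant|\xi|\leqslant3\}$ contains $\{1\leqslant|\eta|\leqslant2\}$. We integrate in $\xi$ and change variables to $\eta$. Applying \eqref{Eq-mod} for each $(x,\eta)$, we get
\begin{align*}
\int_{1\leqslant|\eta|\leqslant2}\int_{B_{1/4}}\int_{t_0}^{t_1-h}\big|(A(t+h,x)-A(t,x))\eta\cdot\eta\big|^2\dd t\dd x\dd\eta\leqslant Ch\log\frac1h.
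\end{align*}
The integral in $\eta$ is the square of a norm on symmetric matrices. We cover $[0,1]$ by finitely many overlapping intervals $I$. Since the assumptions are invariant under translations in $x$, we may also cover $B_R$ by finitely many translates of $B_{1/4}$. This proves \eqref{Eq-nec} for small $h$, and the remaining values of $h$ only affect the constant. \qed

\section{Energy estimates}\label{S-Energy}
In Subsections \ref{S-loc}--\ref{S-propag}, $A\in\ml{X}^\alpha$ is periodic and satisfies \eqref{Eq-ell}, with any $\alpha\in(0,1)$. The function $b$ is given by \eqref{Eq-noise} with $\varepsilon\leqslant\frac{\nu_0}6$, and $\lambda$ is a large power of two. Constants may depend on $A$ and $\varepsilon$, but not on $\lambda$ or on the realization of $b$.

\subsection{The localized system}\label{S-loc}
Take a smooth function $\chi(\xi)$ with values in $[0,1]$, supported in $\frac14\leqslant|\xi|\leqslant4$ and equal to $1$ for $\frac13\leqslant|\xi|\leqslant3$. For $|\beta|\leqslant\frac{\nu_0}{2}$, define
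\begin{align*}
a(t,x,\xi,\beta):=\chi(\xi)\big(A(t,x)\xi\cdot\xi+\beta|\xi|^2\big)+(1-\chi(\xi))(\nu_0+\beta).
\end{align*}
Let $\varpi^2$ be the mollification of $a$ in $t$ at scale $\lambda^{-1}$, with $\beta$ fixed, and put
\begin{align*}
p:=\frac{a+\varpi^2}{2\varpi},\qquad g:=\lambda^{\alpha-1}\,\frac{i\lambda(\varpi^2-a)-\partial_t\varpi}{2\varpi}.
\end{align*}
We have $\varpi^2-a=O(\lambda^{-\alpha})$ and $\partial_t\varpi=O(\lambda^{1-\alpha})$. Hence $p$, $g$ and their $\beta$-derivatives are bounded in $\Sigma$, and for large $\lambda$,
\begin{align}\label{Eq-mono}
\partial_\beta p\geqslant c>0.
\end{align}
From now on these symbols are evaluated at $\beta=b(t)$.

Let $v\in W^{2,1}((0,1),\ml{H}_\lambda)$ have spectrum in $\frac\lambda2\leqslant|k|\leqslant2\lambda$, and set
\begin{align*}
z_\pm:=\Op(\varpi^{-1/2})\partial_tv\pm i\lambda\Op(\varpi^{1/2})v.
\end{align*}
By \eqref{Eq-calc}, $\|z_+\|+\|z_-\|\sim\|\partial_tv\|+\lambda\|v\|$. Moreover,
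\begin{align*}
\|\partial_t^2v+\lambda^2\Op(a)v\|\leqslant\|\ml{L}_bv\|+C\lambda\|v\|.
\end{align*}
We differentiate $z_\pm$ and express $v$ and $\partial_tv$ through $z_\pm$ by means of \eqref{Eq-calc}. The result is
\begin{align*}
\partial_tz_+&=i\lambda\Op(p)z_++\lambda^{1-\alpha}\Op(g)z_-+F_+,\\
\partial_tz_-&=-i\lambda\Op(p)z_-+\lambda^{1-\alpha}\Op(g)^*z_++F_-.
\end{align*}
The terms $F_\pm$ contain the source, the remainders of the calculus and the terms with the bounded factor $b'$. With $U_\pm$ from \eqref{Eq-U}, define
\begin{align*}
K(t):=U_+(t)^*\Op(g(t))U_-(t),\qquad y:=(U_+^*z_+,U_-^*z_-).
\end{align*}
Then $\|K\|\leqslant C$ and
\begin{align}\label{Eq-y}
\|y'-\ml{M}y\|\leqslant C\big(\|y\|+\|\ml{L}_bv\|\big),\qquad\ml{M}:=\lambda^{1-\alpha}\begin{pmatrix}0&K\\K^*&0\end{pmatrix}.
\end{align}
Taking norms at this point gives the classical growth $\exp(C\lambda^{1-\alpha})$. We shall instead show that integration in time gains almost a factor $\lambda^{-1/2}$.

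\subsection{Estimates for the coupling term}
\subsubsection{Averaging over one random variable}
\begin{lemma}[Decorrelation]\label{L-decor}
There exists $j_0$ such that the following holds for $j\geqslant j_0$. Let $t\neq t'$ belong to $[0,1]\cap[2^{-j}(l+1),2^{-j}(l+4)]$, and let $\mb{E}^{jl}$ denote the average over $\theta_{jl}$, the other variables being fixed. Then
\begin{align*}
\big\|\mb{E}^{jl}[K(t')^*K(t)]\big\|+\big\|\mb{E}^{jl}[K(t')K(t)^*]\big\|\leqslant\frac{Cj^22^j}{\lambda|t-t'|}.
\end{align*}
\end{lemma}
\begin{proof}
Write $\zeta:=\varepsilon j^{-2}2^{-j}\theta_{jl}$ and $\varphi_{jl}(s):=\varphi(2^js-l)$, so that $\partial_\zeta b=\varphi_{jl}$. By Duhamel's formula and \eqref{Eq-Egorov},
\begin{align*}
\partial_\zeta U_\pm(t)=\pm i\lambda U_\pm(t)\Op(\mu_t^\pm)+O(1),\qquad\mu_t^\pm:=\int_0^t\varphi_{jl}(s)\,\partial_\beta p(s)\circ\Psi_s^\pm\dd s.
\end{align*}
The real symbols $\mu_t^\pm$ are $O(2^{-j})$ in $\Sigma$. Put $\Gamma_t:=(\Psi_t^+)^{-1}\circ\Psi_t^-$. For every $q\in\Sigma$, \eqref{Eq-calc} and \eqref{Eq-Egorov} give
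\begin{align}\label{Eq-commute}
\Op(q)K(t)=K(t)\Op(q\circ\Gamma_t)+O(\lambda^{-1}).
\end{align}
It follows that
\begin{align}\label{Eq-dK}
\partial_\zeta K(t)=-i\lambda\Op(\Theta_t)K(t)+O(1),\qquad\Theta_t:=\mu_t^++\mu_t^-\circ\Gamma_t^{-1}.
\end{align}

Between $t$ and $t'$ we have $\varphi_{jl}=1$. For $s$ in this range and $j\geqslant j_0$, \eqref{Eq-mono} gives
\begin{align*}
\partial_s\Theta_s=2\,\partial_\beta p(s)\circ\Psi_s^++O(2^{-j})\geqslant c.
\end{align*}
Thus the symbol
\begin{align*}
q:=\frac{\Theta_{t'}-\Theta_t}{t'-t}\circ\Gamma_t
\end{align*}
is bounded from below. The flows and their time derivatives depend smoothly on $(x,\xi,\zeta)$, with uniform bounds. Hence $q$, $q^{-1}$ and $\partial_\zeta q^{-1}$ are bounded in $\Sigma$.

For $F:=K(t')^*K(t)$, we infer from \eqref{Eq-dK} and \eqref{Eq-commute} that
\begin{align*}
\partial_\zeta F=i\lambda(t'-t)F\Op(q)+O(1).
\end{align*}
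Multiplication on the right by $\Op(q^{-1})$ yields
\begin{align*}
i\lambda(t'-t)F=\partial_\zeta\big(F\Op(q^{-1})\big)+O(1).
\end{align*}
The derivative of the density of $\zeta$ has $L^1$ norm $Cj^22^j$, so one integration by parts proves the first bound. The operator $K^*$ has the same form as $K$, with $(p,g)$ replaced by $(-p,\bar g)$. This only changes the sign of $q$, and the second bound follows.
\end{proof}

\subsubsection{A square function estimate}
We use the following matrix case of the embedding of noncommutative martingale BMO into $L^q$; see \cite{PX,JM}.

\begin{prop}[Matrix John--Nirenberg inequality]\label{P-JN}
Let $\mb{E}_0,\dots,\mb{E}_m$ be the conditional expectations of a filtration, and let $X=\mb{E}_mX$ be a bounded random $D\times D$ matrix. Put $X_i:=\mb{E}_iX$ and $X_{-1}:=0$. Suppose that, almost surely and for every $i$,
\begin{align*}
\big\|\mb{E}_i[(X-X_{i-1})^*(X-X_{i-1})]\big\|+\big\|\mb{E}_i[(X-X_{i-1})(X-X_{i-1})^*]\big\|\leqslant\eta^2.
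\end{align*}
Then $\mb{E}\,\mathrm{tr}\,|X|^q\leqslant D(C_q\eta)^q$ for $2\leqslant q<+\infty$, where $C_q$ depends only on $q$.
\end{prop}

We split $[0,1]$ into intervals of length $2^{-j_0}$ and let $I=[t_0,t_1]$ be one of them. For $0\leqslant m\leqslant m_*:=3\log_2\lambda$, let $\ml{D}_m$ be the partition of $I$ into $2^m$ equal intervals. For a family of matrices $Z=(Z_J)$ indexed by these intervals, put
\begin{align*}
\ml{N}_m(Z):=\max\Big\{\Big\|\sum_{J\in\ml{D}_m}Z_J^*Z_J\Big\|,\ \Big\|\sum_{J\in\ml{D}_m}Z_JZ_J^*\Big\|\Big\}^{1/2}.
\end{align*}
This is the larger of the norms of the block column and the block row formed by the $Z_J$.

\begin{lemma}[Square function estimate]\label{L-square}
Put $X_J:=\int_J\ml{M}\dd t$ and let $\epsilon>0$. Almost surely, for all sufficiently large $\lambda$,
\begin{align*}
\ml{N}_m(X)\leqslant\lambda^{\frac12-\alpha+\epsilon}\ \ \text{for}\ \ 0\leqslant m\leqslant m_*.
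\end{align*}
\end{lemma}
\begin{proof}
Fix $m$. For an interval $I'$, let $Z(I')$ be the block column with entries $\int_{J\cap I'}K\dd t$, where $J\in\ml{D}_m$. Clearly $\|Z(I')\|\leqslant C|I'|$. Let $\ml{F}_s$ be generated by the $\theta_{jl}$ with $2^{-j}l<s$, and let $\mb{E}_s$ be the associated conditional expectation. The operator $K(t)$ is $\ml{F}_s$-measurable for $t\leqslant s$.

Let $s\in I$ and $I_j:=I\cap[s+2^{1-j},s+2^{2-j}]$, where $2^j\leqslant\lambda^{1/2}$. If $I_j$ is not empty, then $j\geqslant j_0$, and Lemma \ref{L-decor} applies on $I_j$ with $l:=\lceil2^js\rceil$. The variable $\theta_{jl}$ is not among the generators of $\ml{F}_s$, so $\mb{E}_s=\mb{E}_s\mb{E}^{jl}$. Writing the products as double integrals, we obtain
\begin{align*}
&\big\|\mb{E}_s[Z(I_j)^*Z(I_j)]\big\|+\big\|\mb{E}_s[Z(I_j)Z(I_j)^*]\big\|\\
&\qquad\lesssim\int_{I_j}\int_{I_j}\min\Big\{1,\frac{j^22^j}{\lambda|t-t'|}\Big\}\dd t\dd t'\lesssim\frac{(\log\lambda)^3}{\lambda}.
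\end{align*}
The interval $[s,t_1]$ consists of $O(\log\lambda)$ intervals $I_j$ and one interval of length at most $4\lambda^{-1/2}$. The expressions $\|\mb{E}_s[Z^*Z]\|^{1/2}$ and $\|\mb{E}_s[ZZ^*]\|^{1/2}$ satisfy the triangle inequality. For $W_s:=Z([s,t_1])$ we conclude that
\begin{align}\label{Eq-BMO}
\|\mb{E}_s[W_s^*W_s]\|+\|\mb{E}_s[W_sW_s^*]\|\leqslant\eta^2,\qquad\eta:=C\lambda^{-1/2}(\log\lambda)^3.
\end{align}
In particular, $\|\mb{E}_sW_s\|\leqslant\eta$.

Take a grid $t_0=s_0<s_1<\cdots$ ending at $t_1$, of mesh at most $\lambda^{-1}$. For $i\geqslant1$,
\begin{align*}
Z(I)-\mb{E}_{s_{i-1}}Z(I)=W_{s_i}+Z([s_{i-1},s_i])-\mb{E}_{s_{i-1}}W_{s_{i-1}}=W_{s_i}+O(\eta),
\end{align*}
while $Z(I)=W_{s_0}$. We complete $Z(I)$ by zeros to a square matrix of size $D\leqslant C\lambda^{n+3}$. By \eqref{Eq-BMO} and Proposition \ref{P-JN},
\begin{align*}
\mb{E}\|Z(I)\|^q\leqslant C_q\lambda^{n+3}\eta^q.
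\end{align*}
Taking $q$ large, we see that $\|Z(I)\|>\lambda^{-1/2+\epsilon}$ has probability at most $C\lambda^{-1}$. The same is true with $K^*$ in place of $K$. By the form of $\ml{M}$, the number $\ml{N}_m(X)$ is $\lambda^{1-\alpha}$ times the larger of these two column norms. We sum the probabilities over $m\leqslant m_*$ and over the powers of two $\lambda$, and apply the Borel--Cantelli lemma.
\end{proof}

\subsection{Estimate of the localized propagator}\label{S-propag}
The next step is deterministic.

\begin{lemma}[Dyadic propagator estimate]\label{L-prop}
Let $\ml{M}$ be a matrix function on an interval $I$ with $|I|\leqslant1$ and $\|\ml{M}\|\leqslant\lambda$. Let $m_*\in\mb{N}_0$ satisfy $2^{-m_*}|I|\leqslant\lambda^{-3}$, and define $\ml{D}_m$ and $X_J$ as above. Suppose that
\begin{align*}
\ml{N}_m(X)\leqslant\eta\ \ \text{for}\ \ 0\leqslant m\leqslant m_*,\qquad\frac1\lambda\leqslant\eta\leqslant\frac1{9(m_*+1)}.
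\end{align*}
Then the propagator of $y'=\ml{M}y$ over any subinterval of $I$ has norm at most $2$.
\end{lemma}
\begin{proof}
Let $\mathrm{I}+Y_J$ be the propagator over $J$. If $J^-$ and $J^+$ are the left and right halves of $J$, then
\begin{align*}
Y_J=Y_{J^-}+Y_{J^+}+Y_{J^+}Y_{J^-}.
\end{align*}
Iterating this identity, we obtain, for $Q\in\ml{D}_m$,
\begin{align}\label{Eq-tele}
Y_Q=X_Q+\sum_{\substack{J\in\ml{D}_{m_*}\\J\subset Q}}(Y_J-X_J)+\sum_{i=m}^{m_*-1}T_Q^i,\qquad T_Q^i:=\sum_{\substack{J\in\ml{D}_i\\J\subset Q}}Y_{J^+}Y_{J^-}.
\end{align}
At the finest level, $\|Y_J-X_J\|\leqslant(\lambda|J|)^2$. The sum of all these errors is at most $\lambda^{-1}\leqslant\eta$.

Each $T_Q^i$ is the product of a block row and a block column. For every vector $y$, therefore,
\begin{align*}
\sum_{Q\in\ml{D}_m}\|T_Q^iy\|^2\leqslant\ml{N}_{i+1}(Y)^2\sum_{J\in\ml{D}_i}\|Y_{J^-}y\|^2\leqslant\ml{N}_{i+1}(Y)^4\|y\|^2.
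\end{align*}
The adjoints satisfy the same bound. Thus \eqref{Eq-tele} gives
\begin{align*}
\ml{N}_m(Y)\leqslant2\eta+\sum_{i=m+1}^{m_*}\ml{N}_i(Y)^2.
\end{align*}
Downward induction shows that $\ml{N}_m(Y)\leqslant3\eta$ for all $m$. In particular, $\|Y_J\|\leqslant3\eta$ for every dyadic interval $J$. Any subinterval of $I$ is a union of at most $2m_*+2$ intervals, each of which is dyadic or has length at most $\lambda^{-3}$. Its propagator has norm at most $(1+3\eta)^{2m_*+2}\leqslant e^{2/3}<2$.
\end{proof}

\subsection{Conclusion of the energy estimate}
\begin{proof}[Proof of Theorem \ref{Thm-B}]
\emph{Absence of loss.} It suffices to treat each integer radius $R$. A dilation in $x$ multiplies $A$ and $\varepsilon$ by the same constant. We may thus take $R=3$ and periodize $A$.

Fix $0<\epsilon<\alpha-\frac12$. By Lemmas \ref{L-square} and \ref{L-prop}, almost surely the propagators of $y'=\ml{M}y$ on $[0,1]$ are bounded uniformly for all large $\lambda$. Fix such a realization. Let $\Delta_j$ be the Littlewood--Paley blocks on $\mb{T}^n$, and put
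\begin{align*}
e_j:=\|\partial_t\Delta_ju\|+2^j\|\Delta_ju\|.
\end{align*}
We apply Duhamel's formula to \eqref{Eq-y} with $v=\Delta_ju$ and $\lambda=2^j$. This gives
\begin{align*}
e_j(t)\leqslant Ce_j(t_0)+C\int_{t_0}^t\big(e_j+\|\Delta_j\ml{L}_bu\|+\|\divv([\Delta_j,A]\nabla u)\|\big)\dd t'.
\end{align*}
For the finitely many remaining $j$, the same inequality follows directly from the equation, with a constant depending on the realization. The commutators $2^j[\Delta_j,A]$ form an $\ell^2$-valued operator of order zero, so
\begin{align*}
\sum_j2^{2sj}\|\divv([\Delta_j,A]\nabla u)\|^2\leqslant C_s\|u\|_{H^{s+1}}^2.
\end{align*}
We multiply by $2^{sj}$, take the $\ell^2$ norm in $j$, and use Gronwall's inequality. This proves \eqref{Eq-noloss}, in fact for every real $s$.

\emph{Well-posedness.} We show that this follows from no loss for every uniformly positive coefficient in $\ml{X}^\alpha$. Denote the operator by $\ml{L}$. Let $f\in L^1((0,1),H^\infty)$ have compact support. After a dilation and a periodization, we may assume that its forward cone of speed $V$ stays in $B_2$. The condition \eqref{Eq-delta} holds with $\delta=\alpha$.

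Suppose first that $f$ has been convolved in $x$ with a Gevrey mollifier at a small scale. We apply Lemma \ref{L-reg} with $f_\Lambda=f$ on an interval of length $\tau_1$. Together with \eqref{Eq-noloss}, it shows that $u_\Lambda$ is bounded and that $\ml{L}u_\Lambda\to f$ in every $L^1H^d$. By \eqref{Eq-noloss} again, $u_\Lambda$ converges to a solution, which is supported in the forward cone of $\operatorname{supp}f$. The same estimate allows us to remove the mollifier. Compactly supported data are treated by subtracting $u_0+(t-t_0)u_1$, and finitely many steps cover $[0,1]$.

A locally finite partition of unity now gives existence for arbitrary smooth data and sources. For uniqueness, let $\ml{L}u=0$ on a strip with zero data, and let $\chi\in\ml{C}_c^\infty$ equal $1$ on $B_R$. By \eqref{Eq-noloss}, $\chi u$ coincides with the solution just constructed for the source $\ml{L}(\chi u)$, which vanishes on $B_R$. Hence $u=0$ on $B_{R-V}$, and $R$ is arbitrary.
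\end{proof}

\subsection{Almost every coefficient}
\begin{proof}[Proof of Corollary \ref{Cor}]
(i) For $i\in\mb{N}$, let $\ml{B}_i$ be the set of $A\in\ml{X}^\alpha$ with $A\geqslant\frac1i\mathrm{I}_n$ for which the no-loss property fails. For fixed $R$, $s$ and $C$, the validity of \eqref{Eq-noloss} is a closed condition on $A$. Hence $\ml{B}_i$ is a Borel set.

Take $\varepsilon=\frac1{12i}$. The law of $b\,\mathrm{I}_n$ has compact support, because \eqref{Eq-noise} maps a product of compact intervals continuously into $\ml{C}^1([0,1])$. Let $A\in\ml{X}^\alpha$ be arbitrary. If $A+b\,\mathrm{I}_n\in\ml{B}_i$ for some realization, then $A\geqslant\frac1{2i}\mathrm{I}_n$, and Theorem \ref{Thm-B} shows that this event has probability zero. Thus every $\ml{B}_i$ is shy, and so is their union. We have just seen that no loss implies well-posedness.

(ii) The function $W(t):=\sum_{j\geqslant1}2^{-j\alpha}\cos(2^{j+1}\pi t)$ belongs to $\ml{C}^\alpha$. By Parseval's identity, for large $j$,
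\begin{align}\label{Eq-W}
\int_0^{1-h}|W(t+h)-W(t)|^2\dd t\geqslant ch^{2\alpha}\ \ \text{for}\ \ h=2^{-j-1}.
\end{align}
The matrices satisfying \eqref{Eq-nec} with $R=1$ and some $C$ form a Borel linear subspace of $\ml{X}^\alpha$. For $\alpha<\frac12$, it does not contain $W\mathrm{I}_n$. Each translate of this subspace meets the segment from $0$ to $W\mathrm{I}_n$ at most once, so the subspace is shy. The claim follows from Theorem \ref{Thm-A}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm-C} (ii)]
Suppose that $\log\|\Phi(1,0;\xi)\|=O(\xi^\varrho)$ with $0\leqslant\varrho<1-2\alpha$. Then the left-hand side of \eqref{Eq-sum} is $O(h^{1-\varrho})$. By \eqref{Eq-W}, this confines $a$ to a proper Borel subspace of $\ml{C}^\alpha$, which is shy. It suffices to consider countably many $\varrho$.

For the upper bound, we may argue as in Corollary \ref{Cor} (i) once it is known almost surely for $a+b$. We apply Lemma \ref{L-square} with $n=1$. All operators are now Fourier multipliers. For each integer frequency $k\in[\frac\lambda2,2\lambda]$, the corresponding $2\times2$ matrices satisfy
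\begin{align*}
\sum_{J\in\ml{D}_m}\|X_J\|^2\leqslant\lambda^{1-2\alpha+2\epsilon}\ \ \text{for}\ \ 0\leqslant m\leqslant m_*.
\end{align*}
Put $\eta:=\frac1{9(m_*+1)}$. Call a dyadic interval $Q$ \emph{heavy} if $\sum_{J\subset Q}\|X_J\|^2>\eta^2$, where $J$ runs over all levels up to $m_*$. There are at most $(m_*+1)^2\eta^{-2}\lambda^{1-2\alpha+2\epsilon}$ heavy intervals, and none at the finest level.

The maximal dyadic intervals which are not heavy partition $I$. Each is either $I$ or one half of a heavy interval, so their number is $O(\lambda^{1-2\alpha+3\epsilon})$. Lemma \ref{L-prop} applies on each of them.

Replacing $k$ by a real $\xi$ with $|\xi-k|\leqslant1$ only changes the constant in \eqref{Eq-y}. By Gronwall's inequality, $\|\Phi(t,s;\xi)\|\leqslant C$ whenever $s\leqslant t$ lie in one interval of the partition. Multiplying these bounds gives
\begin{align*}
\sup_{s\leqslant t}\log\|\Phi(t,s;\xi)\|=O(\xi^{1-2\alpha+3\epsilon}).
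\end{align*}
We finally let $\epsilon\downarrow0$ along a sequence.
\end{proof}

\section{Final remarks}
Half a derivative in time is necessary, up to a logarithm, for every coefficient, and any H\"older exponent above $\frac12$ is sufficient for almost every coefficient. The word ``almost'' cannot be removed, by the counterexamples in \cite{CDGS}. The following questions are not settled here.

\begin{enumerate}
\item At $\alpha=\frac12$, the condition \eqref{Eq-nec} always holds. For speeds depending only on $t$, Theorem \ref{Thm-C} gives well-posedness in all Gevrey classes for almost every coefficient. We do not know whether almost every $A\in\ml{X}^{1/2}$ has finite loss.
\item For $\alpha<\frac12$, the Gevrey index $\frac1{1-2\alpha}$ is proved only when the speed is independent of $x$. The partition into intervals which are not heavy depends on the frequency, and an extension to $A(t,x)$ would need a microlocal substitute for it.
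\item Our proofs use smoothness in $x$, notably in \eqref{Eq-Egorov} and Lemma \ref{L-WKB}. It would be interesting to decide whether the threshold remains $\frac12$ for coefficients which are only Lipschitz continuous in space, as in \cite{CDF,CR}.
\end{enumerate}

\end{document}
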